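\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{stepctr}[section]
\newcommand{\step}[1]{\par\bigskip\refstepcounter{stepctr}\noindent Step \thestepctr: #1.\par\smallskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

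\begin{document}
\title[Sums and products with arbitrary shifts]{A note on monochromatic sums and products with arbitrary shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that whenever an infinite field $K$ is finitely coloured, some colour class $C$ contains an element $y$ with $C-yC=K.$ The same holds in large finite fields. It follows that $\{y,x+f(y),xy\}$ is partition regular for every function $f\colon K\to K,$ which answers a question posed by Kousek for polynomials. Over the positive integers we show that $\{x+f(y),xy\}$ is partition regular for a class of functions which includes $\lfloor y^c\rfloor,$ $2^y,$ $y!,$ and every integer polynomial.
\end{abstract}
\maketitle

\section{Introduction}
An old question of Hindman asks whether every finite colouring of $\N$ has a monochromatic set $\{x,y,x+y,xy\}.$ Even the pair $\{x+y,xy\}$ was out of reach until Moreira \cite{mor} found monochromatic sets $\{x,x+Q(y),xy\}$ for every integer polynomial with $Q(0)=0.$ Richter \cite{ric} gave an analytic treatment of the pair $\{x+Q(y),xy\},$ which also covers $Q(1)=0,$ and this has been developed in \cite{gsaw,rt}. A proof of Hindman's conjecture was recently announced in \cite{oai}. The wider problem of deciding which patterns are partition regular \cite[Problem 1.2]{mor} remains open.

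The corresponding results in fields came earlier. See \cite{shk,cil,gs} for finite fields, and \cite{bm} for the pattern $\{y,x+y,xy\}$ in countable fields. Hindman's question over $\Q$ was settled in \cite{bs,alw}. The closest result to ours is due to Kousek \cite{kou}, who showed that
\begin{equation}\label{eq.pattern}
\{y,\ x+f(y),\ xy\}
\end{equation}
is partition regular in countable fields, and in large finite fields, when $f$ is a non-constant polynomial. In positive characteristic he requires the degree to be less than the characteristic, and at the end of \cite[Section 3]{kou} he asks whether this restriction can be removed.

These arguments rely on the algebraic form of the shift $f(y).$ Our purpose is to show that in a field no assumption on $f$ is needed. Recall that every field carries a mean (a finitely additive probability measure on all subsets) which is invariant under the maps $x\mapsto yx+t,$ $y\neq0.$ We call this an \textit{affine mean}.

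\begin{theorem}\label{thm.field}
Let $K$ be an infinite field with an affine mean $m.$ For every finite colouring of $K$ there are a colour class $C,$ a set $Y\subset C\setminus\{0\}$ with $m(Y)>0,$ and $\de>0,$ such that
$$m(\{a\in C: ya+t\in C\})\geq\de\quad\text{for all }y\in Y\text{ and all }t\in K.$$
In particular $C-yC=K$ for all $y\in Y.$
\end{theorem}

\begin{theorem}\label{thm.finite}
For every $r$ there is $\de>0$ with the following property. If a finite field $K$ with $\#K\geq1/\de$ is $r$-coloured, then some colour class $C$ contains at least $\de\#K$ elements $y$ such that
$$\#\{a\in C: ya+t\in C\}\geq\de\#K\quad\text{for all }t\in K.$$
\end{theorem}

Taking $t=-yf(y)$ and $a=x+f(y)$ gives the following, and so answers Kousek's question.

\begin{corollary}\label{cor.field}
In the setting of either theorem, there is one colour class which contains the pattern \eqref{eq.pattern} for every function $f\colon K\to K.$ It does so for a positive proportion of $y,$ and for each of these, for a positive proportion of $x.$
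\end{corollary}

Geometrically, Theorem \ref{thm.finite} produces slopes $y$ such that \emph{every} line of slope $y$ meets $C\times C.$ Incidence bounds stop just short of this. If $A\subset\F_q$ has density $\alpha,$ then at most $q/\alpha^2$ lines miss $A\times A$ \cite{vinh}, which leaves room for one line in each direction. This really happens. Let $\chi$ be the quadratic character of $\F_p,$ and let
$$A=\{a:\chi(a)=1,\ \chi(a-1)=-1\},$$
a set of density about $1/4.$ Then $1\notin A-yA$ if $\chi(y)=1,$ and $0\notin A-yA$ otherwise. So the theorems have no density analogue, and the colour has to be chosen with some care.

Over the integers we need two mild conditions on $f.$

\begin{definition}\label{def.tame}
A function $f\colon\N\to\Z$ is \textit{tame} if for every $N$ there is $y\in\N$ such that, for all $1\leq a<b\leq N,$
$$f(ay)\equiv f(by)\pmod{N!}\qquad\text{and}\qquad|af(ay)-bf(by)|\geq N.$$
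\end{definition}

\begin{theorem}\label{thm.integer}
Let $f$ be tame. For every finite colouring of $\N$ there are a colour class $C$ and infinitely many $y$ such that $\{x: x+f(y),\,xy\in C\}$ has positive upper logarithmic density.
\end{theorem}

\begin{corollary}\label{cor.integer}
Every finite colouring of $\N$ contains monochromatic copies, with $x$ and $y$ arbitrarily large, of
$$\{x+\lfloor y^c\rfloor,\,xy\},\quad\{x+2^y,\,xy\},\quad\{x+y!,\,xy\},\quad\{x+Q(y),\,xy+R(y)\},$$
for every $c>0$ and all $Q,R\in\Z[y].$
\end{corollary}

We do not know whether tameness can be dropped from Theorem \ref{thm.integer}. Our proof of Theorem \ref{thm.finite} gives no explicit value of $\de.$

The main ingredient for fields is a description of the lines along which two functions can correlate. By a \textit{representation} we mean a Hilbert space $\cH$ with unitary actions $(T_t)_{t\in K}$ and $(V_y)_{y\in K^*}$ of the additive and multiplicative groups, such that
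\begin{equation}\label{eq.comm}
T_tV_y=V_yT_{yt}.
\end{equation}
The example we have in mind is $T_tF(x)=F(x+t),$ $V_yF(x)=F(yx).$ Let $E$ be the orthogonal projection onto the $T$-invariant vectors, and let $\Pi$ be the orthogonal projection onto the closed span of the joint eigenvectors of $V.$ For $F\in\cH$ and $v\in K$ put
$$F_v=\Pi T_{-v}(F-EF).$$

\begin{theorem}\label{thm.structure}
Let $K$ be an infinite field with an affine mean $m,$ and let $F,G$ be vectors in a representation. Then $\sum_v\|F_v\|^2\leq\|F\|^2,$ and the function
$$y\mapsto\sup_{t\in K}\Big|\ip{F}{V_yT_tG}-\ip{\Pi EF}{V_y\Pi EG}-\sum_{u\in K}\ip{F_u}{V_yG_{yu-t}}\Big|$$
has mean zero.
\end{theorem}

We outline the argument. Theorem \ref{thm.structure} says that, for almost all slopes, a line can only be exceptional if it passes through one of a few fixed points, as in the example above. This is in the spirit of Elekes' theorem that many rich lines in a grid must include many concurrent or many parallel ones \cite{ele}, and our proof also passes through commutators in the affine group. To each of the fixed points we attach the sets on which a given colour is `popular'. A recurrence argument then finds a colour which none of the points rules out.

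Over $\N$ there is no affine mean. As in \cite{ric}, we average logarithmically and use the Tur\'an--Kubilius inequality in its place. We remove the singular part of the additive spectrum with Tao's entropy decrement argument \cite{tao}, and the absolutely continuous part with K\'atai's argument \cite{kat}. What is left is a problem on the profinite integers, which we again solve by comparing the sets where the colours are popular.

\section{Preliminaries}
A mean $m$ on a set $X$ is identified with a positive functional on $\ell^\infty(X),$ and with a probability measure on the Stone--\v Cech compactification $\beta X.$ We write $L^2(m)$ for the resulting Hilbert space, and $m_y$ when the variable needs to be named. The mean of a bounded family of vectors in a Hilbert space is taken in the weak sense.

Let $(T_t)$ be a unitary action of a discrete abelian group. The spectral measure $\sigma_F$ of a vector $F$ is the measure on the dual group with $\widehat{\sigma_F}(t)=\ip{T_tF}{F}.$ We write $t\to\infty$ if $t$ leaves every finite set. The following facts are the mean ergodic theorem, Wiener's lemma, and the Riemann--Lebesgue lemma.

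\begin{lemma}\label{lem.standard}
Let $M$ be an invariant mean on the group, and let $F,G$ be vectors.
\begin{enumerate}[(a)]
\item $M_t\,T_tF$ is the projection of $F$ onto the invariant vectors.
\item If $F$ is orthogonal to every eigenvector, then $M_t|\ip{T_tF}{G}|=0.$
\item If $\sigma_F$ is absolutely continuous with respect to Haar measure, then $\ip{T_tF}{G}\to0$ as $t\to\infty.$
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem.singular}
Let $(G_y)$ be a bounded family of vectors, let $M$ be a mean on its index set, and define a measure $\sigma$ by $\int\psi\,d\sigma=M_y\int\psi\,d\sigma_{G_y}$ for continuous $\psi.$ If $\sigma_F$ and $\sigma$ are mutually singular, then
$$M_y\sup_t|\ip{T_tF}{G_y}|=0.$$
\end{lemma}
\begin{proof}
Given $\e>0,$ choose a continuous $0\leq\psi\leq1$ with $\int(1-\psi)^2d\sigma_F<\e^2$ and $\int\psi^2d\sigma<\e^2.$ By the spectral theorem, for every $t,$
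$$|\ip{T_tF}{G_y}|\leq\e\|G_y\|+\|F\|\Big(\int\psi^2d\sigma_{G_y}\Big)^{1/2}.$$
The mean of the right-hand side is $O(\e).$
\end{proof}

Now let $K$ be an infinite field. A subset of $K^*$ is \textit{syndetic} if finitely many of its dilates cover $K^*.$ A \textit{Bohr set} is a set $\{y\in K^*:\max_j|\chi_j(y)-1|<\eta\},$ where $\chi_1,\dots,\chi_n$ are characters of $K^*$ and $\eta>0.$ Bohr sets are syndetic. If $F=\Pi F$ and $\e>0,$ then $\|V_yF-F\|<\e$ on some Bohr set.

We fix a minimal idempotent ultrafilter $\omega$ on $K^*;$ see \cite{hs}. We use two of its properties. First, for every bounded function $\phi,$
\begin{equation}\label{eq.idem}
\lim_{y\to\omega}\phi(y)=\lim_{k\to\omega}\lim_{y\to\omega}\phi(ky).
\end{equation}
Second, each member of $\omega$ is piecewise syndetic. It is therefore infinite, and has positive measure for some invariant mean on $K^*.$

The next lemma is a standard consequence of the density Hales--Jewett theorem \cite{fk}. That theorem says that for a finite alphabet $S$ and $\alpha>0,$ if $n$ is large then every subset of $S^n$ of density at least $\alpha$ contains a combinatorial line.

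\begin{lemma}\label{lem.recurrence}
Let $m$ be an affine mean on $K,$ let $D\subset\beta K$ have positive measure, and let $S\subset K$ be finite and non-empty. There is $\de>0$ such that every syndetic subset of $K^*$ contains some $y$ with $m\big(\prod_{v\in S}T_{yv}1_D\big)\geq\de.$
\end{lemma}
\begin{proof}
Let $n$ be as above for $\alpha=m(D)/2,$ and let $B$ be syndetic. Take an infinite sequence in $K$ whose non-empty finite sums are all non-zero. Colour each finite set of indices by a dilate of $B$ which contains the corresponding sum, using finitely many dilates. The finite unions theorem \cite{hs} and a rescaling give $y_1,\dots,y_n$ whose non-empty subset sums all lie in $B.$

The average of $T_{w_1y_1+\dots+w_ny_n}1_D$ over $w\in S^n$ is at least $\alpha$ on a set of measure at least $\alpha.$ At each point of that set, the words $w$ which contribute contain a combinatorial line. Some line occurs on a set of measure at least $\de=\alpha(\#S+1)^{-n}.$ Let $y$ be the sum of the $y_i$ over its active coordinates, and use translation invariance.
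\end{proof}

\section{The field case}
Throughout this section $K$ is infinite and $m$ is an affine mean. Finite sets are null, so $m$ is also an invariant mean on $K^*.$ We prove Theorem \ref{thm.structure} in the first three steps, and the colouring theorems in the last two.

\step{Splitting the representation}
Write $\cH=\cI\oplus\cH_{\mathrm s}\oplus\cH_{\mathrm{ac}},$ where $\cI$ is the range of $E,$ and the other two spaces consist of the vectors in $\cI^\perp$ whose spectral measures for $T$ are singular and absolutely continuous, respectively. By \eqref{eq.comm},
\begin{equation}\label{eq.dilate}
\widehat{\sigma_{V_yG}}(t)=\widehat{\sigma_G}(yt).
\end{equation}
Thus $V_y$ moves spectral measures by an automorphism of the dual group, and all three spaces are invariant under $T$ and $V.$

Let $\cZ$ be the closed span of the eigenvectors of $V$ in $\cI^\perp.$ If $\phi,\phi'$ are two such eigenvectors, with characters $\chi,\chi',$ then
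$$\ip{T_t\phi}{\phi'}=\ip{V_tT_t\phi}{V_t\phi'}=\chi(t)\overline{\chi'(t)}\ip{T_1\phi}{\phi'}\qquad(t\neq0).$$
When $\phi=\phi'$ this is constant, and has mean zero by Lemma \ref{lem.standard}(a). So it vanishes, and $\sigma_\phi$ is a multiple of Haar measure. In general it has constant modulus, so it vanishes by Lemma \ref{lem.standard}(c). Hence the spaces $T_v\cZ$ are pairwise orthogonal subspaces of $\cH_{\mathrm{ac}}.$ The component of $F$ in $T_v\cZ$ is $T_vF_v,$ which gives $\sum_v\|F_v\|^2\leq\|F\|^2.$

Put $\cS=\bigoplus_vT_v\cZ$ and $\cG=\cH_{\mathrm{ac}}\ominus\cS.$ Both are invariant, so it is enough to prove Theorem \ref{thm.structure} when $F$ and $G$ lie in the same one of $\cI,$ $\cS,$ $\cH_{\mathrm s},$ $\cG.$ On $\cI$ it is Lemma \ref{lem.standard}(b), applied to $V.$ On $\cS$ the error is identically zero, because
$$\ip{T_uF_u}{V_yT_{t+v}G_v}=\ip{V_y^{-1}F_u}{T_{t+v-yu}G_v}$$
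vanishes unless $v=yu-t.$ On the other two spaces $\Pi=0,$ and we have to show that
\begin{equation}\label{eq.goal}
m_y\sup_t|\ip{F}{T_tV_yG}|=0.
\end{equation}
If $G\in\cH_{\mathrm s}$ and $t\neq0,$ then $m_y\widehat{\sigma_G}(yt)=0$ by Lemma \ref{lem.standard}(a). By \eqref{eq.dilate} the mean of the measures $\sigma_{V_yG}$ is a multiple of Haar measure, and Lemma \ref{lem.singular} gives \eqref{eq.goal}. This leaves $\cG.$

\step{Limits along the idempotent}
We first prove \eqref{eq.goal} with $\omega$ in place of $m.$ The proof begins with a profile decomposition, in the sense of \cite{ger}.

\begin{lemma}\label{lem.idem}
If $F,G\in\cG,$ then $\lim_{y\to\omega}\sup_t|\ip{F}{T_tV_yG}|=0.$
\end{lemma}
\begin{proof}
Let $\cP\subset\cG$ be the set of weak limits $\lim_{y\to\omega}T_{h(y)}V_yG,$ as $h$ ranges over all functions $K^*\to K.$ It is a union of $T$-orbits, and it suffices to show that $\cP=\{0\}.$ Suppose not.

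Let $\Psi_1,\dots,\Psi_n\in\cP$ lie in distinct orbits, and arise from $h_1,\dots,h_n.$ For $i\neq j$ the difference $h_i-h_j$ is not constant on any member of $\omega,$ so it tends to infinity along $\omega.$ By Lemma \ref{lem.standard}(c) the vectors $T_{-h_i(y)}\Psi_i$ are asymptotically orthogonal, and hence
$$0\leq\lim_{y\to\omega}\Big\|V_yG-\sum_iT_{-h_i(y)}\Psi_i\Big\|^2=\|G\|^2-\sum_i\|\Psi_i\|^2.$$
So only finitely many orbits in $\cP$ have norm above any given positive number. In particular the norm attains a maximum $\lambda>0$ on $\cP.$

Write $\Psi'\rightsquigarrow\Psi$ if
$$\lim_{y\to\omega}\inf_t\|T_tV_y\Psi'-\Psi\|=0.$$
This relation depends only on the two orbits. It is transitive, by \eqref{eq.idem} and the triangle inequality. Let $\Psi\in\cP$ have norm $\lambda$ and arise from $h.$ By \eqref{eq.idem} and \eqref{eq.comm} we have, weakly,
$$\Psi=\lim_{k\to\omega}V_k\Psi^{(k)},\qquad\text{where }\Psi^{(k)}=\lim_{y\to\omega}T_{kh(ky)}V_yG\in\cP.$$
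For $\omega$-almost all $k$ we have $\|\Psi^{(k)}\|>\lambda/2.$ So there is $\Psi'\in\cP$ whose orbit contains $\Psi^{(k)}$ for $\omega$-almost all $k.$ Weak limits do not increase norms, so $\|\Psi'\|=\lambda,$ and the convergence in $k$ holds in norm. That is, $\Psi'\rightsquigarrow\Psi.$ As there are only finitely many orbits of norm $\lambda,$ iteration and transitivity give a non-zero $\Psi\in\cG$ with $\Psi\rightsquigarrow\Psi.$

By Lemma \ref{lem.standard}(c), the set $W=\{w:T_w\Psi=\Psi\}$ is finite, and there is $\eta>0$ with $\|T_w\Psi-\Psi\|\geq4\eta$ for all $w\notin W.$ Let
$$\Gamma=\{(a,k)\in K\times K^*:\|T_aV_k\Psi-\Psi\|<\eta\}.$$
Infinitely many $k$ occur in $\Gamma.$ If $w\in W$ and $g=T_aV_k$ with $(a,k)\in\Gamma,$ then $gT_wg^{-1}=T_{w/k}$ moves $\Psi$ by less than $2\eta,$ so $w/k\in W.$ This forces $W=\{0\}.$

Fix $(a,k)\in\Gamma$ with $k\neq1,$ and put $v=a/(1-1/k).$ Let $(b,l)\in\Gamma,$ and write $g=T_aV_k,$ $g'=T_bV_l.$ Then
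$$gg'=T_w\,g'g,\qquad w=a(1-1/l)-b(1-1/k).$$
Both $gg'$ and $g'g$ move $\Psi$ by less than $2\eta,$ so $T_w$ moves it by less than $4\eta,$ and $w=0.$ Therefore $b=v(1-1/l),$ which means that $g'=T_vV_lT_{-v}.$ In other words, all the maps in $\Gamma$ have a common fixed point.

The relation $\Psi\rightsquigarrow\Psi$ now says that $\Phi=T_{-v}\Psi$ satisfies $V_y\Phi\to\Phi$ along $\omega.$ So $|\ip{V_y\Phi}{\Phi}|>\lambda^2/2$ on a set of positive measure for some invariant mean on $K^*.$ This contradicts Lemma \ref{lem.standard}(b), since $\Phi\in\cG$ and so $\Pi\Phi=0.$
\end{proof}

\step{From the idempotent to the mean}
Let $\cG_0$ be the set of vectors in $\cG$ whose spectral measures have bounded density. It is $V$-invariant and dense in $\cG,$ so it suffices to prove \eqref{eq.goal} for $F,G\in\cG_0.$ Suppose that both densities are at most $A.$ Then so is that of $V_yG,$ and $t\mapsto\ip{F}{T_tV_yG}$ is the Fourier transform of a function bounded by $A.$ By Parseval's identity,
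\begin{equation}\label{eq.parseval}
\sum_t|\ip{F}{T_tV_yG}|^2\leq A^2\qquad\text{for all }y.
\end{equation}
On $\cG_0$ we may therefore define the energy
$$\kappa(F,G)=\sum_t|\ip{F}{T_tG}|^4.$$
This kernel is positive semi-definite. Indeed, its summand is $\ip{\widetilde F}{\widetilde T_t\widetilde G},$ where $\widetilde F=F\otimes\overline F\otimes F\otimes\overline F$ and $\widetilde T$ is the tensor product action. If $X$ is a finite linear combination of such tensors, then $t\mapsto\ip{X}{\widetilde T_tX}$ is summable and positive definite, so its sum is non-negative.

Let $\cH'$ be the Hilbert space generated by symbols $[F],$ $F\in\cG_0,$ with inner products given by $\kappa.$ By \eqref{eq.comm} we have $\kappa(V_yF,V_yG)=\kappa(F,G),$ so $[F]\mapsto[V_yF]$ defines a unitary action of $K^*$ on $\cH'.$ Lemma \ref{lem.idem} and \eqref{eq.parseval} show that $\kappa(F,V_yG)\to0$ along $\omega$ for every $F\in\cG_0.$ Thus $[V_yG]\to0$ weakly. The projection of $[V_yG]$ onto the invariant vectors does not depend on $y,$ so it is zero. Lemma \ref{lem.standard}(a) now gives $m_y\kappa(F,V_yG)=0.$ This implies \eqref{eq.goal}, and Theorem \ref{thm.structure} is proved.

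\step{Choosing the colour}
From now on $\cH=L^2(m),$ with $T_tF(x)=F(x+t)$ and $V_yF(x)=F(yx).$ Here $\Pi$ is the conditional expectation onto the Kronecker $\sigma$-algebra of $V.$ For $C\subset K$ put
\begin{equation}\label{eq.rho}
\rho_C(u,v)=\ip{\Pi T_{-u}1_C}{\Pi T_{-v}1_C}=\|\Pi E1_C\|^2+\ip{(1_C)_u}{(1_C)_v}.
\end{equation}
The first expression shows that $\rho_C\geq0.$

\begin{lemma}\label{lem.colour}
Every finite colouring of $K$ has a colour class $C$ such that $\rho_C(u,v)>0$ for all $u,v\in K,$ and $m(C\cap B)>0$ for every Bohr set $B.$
\end{lemma}
\begin{proof}
Suppose not, and for each colour choose a pair $(u,v)$ or a Bohr set for which it fails. Let $S$ consist of $0$ and all entries of the chosen pairs. Let $B$ be a Bohr set contained in all of the chosen ones, defined by $\chi_1,\dots,\chi_n$ and $\eta.$

Each $\chi_j,$ with $\chi_j(0)=0,$ extends to a continuous eigenfunction of $V$ on $\beta K.$ So the set $B'=\{x\in\beta K:\max_j|\chi_j(x)-1|<\eta\}$ is Kronecker measurable. It satisfies $1_{B'}\leq1_B,$ and it has positive measure because it contains the closure of a smaller Bohr set.

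For each colour class $C$ and each $v\in S,$ consider the popular set
$$D_{C,v}=\{\Pi T_{-v}1_C>0\}.$$
As $\Pi$ is a conditional expectation, $T_{-v}1_C$ vanishes almost everywhere outside $D_{C,v}.$ That is,
\begin{equation}\label{eq.popular}
1_C\leq T_v1_{D_{C,v}}.
\end{equation}
Let $D\subset B'$ be an atom of positive measure of the finite algebra generated by $B'$ and the popular sets. Take $\de$ from Lemma \ref{lem.recurrence}. Since $\Pi1_D=1_D,$ we have $\|V_y1_D-1_D\|<\de/(2\#S)$ on a Bohr set. For a suitable $y$ in that set,
$$m\Big(\prod_{v\in S}T_v1_D\Big)\geq m\Big(\prod_{v\in S}T_vV_y1_D\Big)-\frac\de2=m\Big(\prod_{v\in S}T_{yv}1_D\Big)-\frac\de2\geq\frac\de2.$$
Hence some colour class $C$ satisfies $m\big(1_C\prod_{v\in S}T_v1_D\big)>0.$ Since $0\in S,$ we get $m(C\cap B)>0.$ By \eqref{eq.popular}, $D$ meets $D_{C,v}$ for every $v\in S,$ and so is contained in it. Thus $\rho_C(u,v)>0$ for all $u,v\in S.$ This contradicts the choice made for $C.$
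\end{proof}

\step{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm.field}]
Let $C$ be as in Lemma \ref{lem.colour}, and put $G=1_C.$ We have $\|\Pi EG\|\geq m(C)>0$ and $\sum_v\|G_v\|^2\leq1.$ By \eqref{eq.rho}, $\rho_C(u,v)\geq m(C)^2/2$ for all but finitely many pairs. So there is $\de>0$ such that $\|\Pi EG\|^2$ and all values of $\rho_C$ are at least $2\de.$

Let $\e=\de/5.$ Choose a finite $S\subset K$ with $\sum_{v\notin S}\|G_v\|^2<\e^2.$ Choose a Bohr set $B$ on which $V_y$ moves $\Pi EG,$ and each $G_v$ with $v\in S,$ by less than $\e.$ Let $Y$ be the set of $y\in C\cap B$ such that
\begin{enumerate}[(i)]
\item the supremum in Theorem \ref{thm.structure}, with $F=G,$ is less than $\e;$
\item $y\neq(v-v')/(u-u')$ for all $u,u',v,v'\in S$ with $u\neq u'.$
\end{enumerate}
Both conditions fail only on null sets, so $m(Y)=m(C\cap B)>0.$

Let $y\in Y$ and $t\in K.$ By Cauchy--Schwarz, the terms of $\sum_u\ip{G_u}{V_yG_{yu-t}}$ with $u\notin S$ or $yu-t\notin S$ contribute at most $2\e.$ By (ii) at most one term remains. It follows that $\ip{G}{V_yT_tG}$ is within $5\e$ of either $\|\Pi EG\|^2$ or a value of $\rho_C.$ It is therefore at least $\de,$ as required.
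\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.finite}]
Suppose that for each $n$ the statement fails with $\de=1/n,$ for some $r$-colouring of a field $K_n.$ A non-principal ultraproduct $K$ of these is an $r$-coloured infinite field. Consider the means on $K$ which agree on internal sets with the limit of the normalised counting measures. They form a non-empty compact convex set which is preserved by the affine group. That group is solvable, so one of them is an affine mean.

Apply Theorem \ref{thm.field} to this mean to obtain $C=(C_n),$ $Y$ and $\de.$ Let $Y_n$ be the set of $y\in C_n$ such that $\#\{a\in C_n:ya+t\in C_n\}\geq\de\#K_n/2$ for all $t\in K_n.$ By \L o\'s's theorem, the internal set $(Y_n)$ contains $Y.$ So $\#Y_n\geq m(Y)\#K_n/2$ for infinitely many $n,$ a contradiction.
\end{proof}

Kousek also asks in \cite[Section 3]{kou} whether his recurrence theorem holds for every non-constant polynomial $f.$ In our notation it states that $m_y\ip{T_{f(y)}G}{V_yG}\geq(\int G)^2$ for indicator functions $G$ in a measure preserving action. Theorem \ref{thm.structure} answers this too. Take $t=-yf(y).$ For fixed $u,v$ the equation $yu+yf(y)=v$ has finitely many solutions, so the sum over $u$ tends to zero as $y\to\infty.$ By Lemma \ref{lem.standard}(a), the remaining term has mean at least $(\int G)^2.$

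\section{The integer case}
We keep the notation $T_tF(x)=F(x+t)$ and $V_yF(x)=F(yx),$ now with $x,t\in\Z$ and $y\in\N.$ The relation \eqref{eq.comm} still holds, but $V_y$ will no longer be an isometry.

\step{Two means}
Let $m$ be a mean on $\Z$ given by an ultrafilter limit of the averages $\frac1{\log N}\sum_{n=1}^NF(n)/n.$ It is translation invariant, and
\begin{equation}\label{eq.log}
m(V_yF)=y\,m(1_{y\Z}F).
\end{equation}
So on $\cH=L^2(m)$ the operators $T_t$ are unitary, and $\|V_y\|\leq\sqrt y.$

Let $f$ be tame, and let $(\Phi_j)$ be a F\o lner sequence in $(\N,\times).$ Let $y_j$ be given by Definition \ref{def.tame} with $N=j\max\Phi_j.$ Along a non-principal ultrafilter in $j,$ let $M$ be the limit of the averages over $y_j\Phi_j,$ and let $v$ be the limit of $f(y_j)$ in the profinite integers $\Zh.$ Then $M_y\phi(ky)=M_y\phi(y)$ for all $k\in\N$ and all bounded $\phi.$ Moreover, for any fixed $q,N$ and $a\neq b,$ each of the conditions
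\begin{equation}\label{eq.M}
q\mid y,\qquad f(y)\equiv v\pmod q,\qquad|af(ay)-bf(by)|\geq N
\end{equation}
holds on a set of $M$-measure one.

Let $\cR_q$ be the space of $T_q$-invariant vectors, and let $\cR$ be the closure of $\bigcup_{q\geq1}\cR_q.$ This consists of the vectors whose spectral measure is carried by $\Q/\Z.$ In the next two steps we show that
\begin{equation}\label{eq.aperiodic}
M_y|\ip{T_{f(y)}F}{V_yG}|=0\qquad\text{for all }F\perp\cR\text{ and }G\colon\Z\to\{0,1\}.
\end{equation}
By linearity we may assume that $\sigma_F$ is either singular or absolutely continuous.

\step{Singular spectrum}
The lemma below is a form of the entropy decrement argument of Tao \cite{tao}, arranged dyadically as in \cite{tt}. We include the short proof.

\begin{lemma}\label{lem.entropy}
For all $G\colon\Z\to\{0,1\}$ and $h\in\N,$
$$\sum_{p\text{ prime}}\frac1p\big|\widehat{\sigma_{V_pG}}(h)-\widehat{\sigma_G}(ph)\big|^2\leq h+1.$$
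\end{lemma}
\begin{proof}
Let $\Delta_p$ be the difference in question. Regard $x$ as random with law $m.$ For $k\geq1$ put $H_k=(h+1)2^k,$ and
$$X_k=(G(x+1),\dots,G(x+H_k)),\qquad Y_k=(x\bmod p)_{p\leq2^k}.$$
Let $Y_0$ be trivial. For $p\leq2^k,$ the quantity
$$\sum_{j=1}^p1_{p\mid x+j}\,G(x+j)G(x+j+ph)$$
is a $\{0,1\}$-valued function of $X_k$ and $x\bmod p.$ By \eqref{eq.log} its expectation is $\widehat{\sigma_{V_pG}}(h).$ If these two variables were independent, its expectation would be $\widehat{\sigma_G}(ph).$ By Pinsker's inequality their mutual information is at least $2\Delta_p^2.$ The residues modulo distinct primes are jointly independent, so the chain rule gives
$$\mathbb H(X_k\mid Y_k)\leq\mathbb H(X_k\mid Y_{k-1})-2\sum_{2^{k-1}<p\leq2^k}\Delta_p^2.$$
Translation preserves $m$ and permutes the values of $Y_k.$ Hence $\mathbb H(X_{k+1}\mid Y_k)\leq2\,\mathbb H(X_k\mid Y_k).$ So the numbers $e_k=\mathbb H(X_k\mid Y_{k-1})/H_k,$ which lie in $[0,\log2],$ satisfy
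$$e_k-e_{k+1}\geq\frac1{h+1}\sum_{2^{k-1}<p\leq2^k}\frac{\Delta_p^2}p.$$
Summing over $k$ finishes the proof.
\end{proof}

Let $\sigma=M_y\sigma_{V_yG}.$ Apply the lemma to each $V_yG$ and take the mean of the partial sums. By Cauchy--Schwarz and the invariance of $M,$
$$\sum_p\frac1p|\widehat\sigma(h)-\widehat\sigma(ph)|^2\leq h+1.$$
Since $\sum1/p$ diverges, $\sigma$ is the weak limit of the logarithmic averages, over primes $p,$ of its images under $\alpha\mapsto p\alpha.$ By Vinogradov's theorem, $p\alpha$ is equidistributed modulo one when $\alpha$ is irrational. So the part of $\sigma$ on the irrationals contributes a multiple of Lebesgue measure to this limit. The part on $\Q/\Z$ contributes a measure on $\Q/\Z,$ because each finite subgroup is mapped into itself.

If $F\perp\cR$ and $\sigma_F$ is singular, it follows that $\sigma_F$ and $\sigma$ are mutually singular. Lemma \ref{lem.singular} then gives \eqref{eq.aperiodic}.

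\step{Absolutely continuous spectrum}
Here we follow K\'atai \cite{kat}. Let $\cP$ be a finite set of primes, with product $P,$ and let $L=\sum_{p\in\cP}1/p.$ The function $L^{-1}\sum_{p\in\cP}1_{p\Z}$ is within $L^{-1/2}$ of $1$ in $\cH.$ With \eqref{eq.log}, this gives
$$\Big|m(H)-\frac1L\sum_{p\in\cP}\frac{m(V_pH)}p\Big|\leq\frac{\|H\|}{\sqrt L}\qquad\text{for all }H\in\cH.$$
Apply this to $H=w(y)\,T_{f(y)}F\cdot V_yG,$ where $|w(y)|=1$ is chosen so that $m(H)\geq0.$ Take the mean in $y,$ and in the term indexed by $p$ substitute $y=zP/p.$ All terms now contain the same factor $V_{zP}G,$ which is bounded by one. So the left-hand side of \eqref{eq.aperiodic} is at most
$$\frac{\|F\|}{\sqrt L}+\bigg(M_z\Big\|\frac1L\sum_{p\in\cP}\frac{w(zP/p)}pV_pT_{f(zP/p)}F\Big\|^2\bigg)^{1/2}.$$
Expand the square. As $\|V_p\|^2\leq p,$ the diagonal terms contribute at most $\|F\|^2/L.$ By the invariance of $M,$ the term with $p\neq q$ is bounded by a multiple of
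$$M_z\big|\ip{V_pT_{f(qz)}F}{V_qT_{f(pz)}F}\big|.$$
Write $f(pz)=qn+j$ with $0\leq j<q.$ By \eqref{eq.comm} the inner product equals
$$\ip{T_sF}{V_p^*V_qT_jF},\qquad s=f(qz)-pn=\frac{qf(qz)-pf(pz)+pj}q.$$
There are finitely many choices of $j,$ and by \eqref{eq.M}, $|s|$ exceeds any given bound on a set of $M$-measure one. So this term is zero, by Lemma \ref{lem.standard}(c). Letting $L\to\infty$ proves \eqref{eq.aperiodic}.

\step{Rational spectrum}
Let $\cI=\cR_1.$ By \eqref{eq.comm} and \eqref{eq.log}, $V_y$ maps $\cI$ to itself and preserves $m$ there. Every $F\in\cR_q$ can be written uniquely as $\sum_{a\bmod q}1_{a+q\Z}F(a)$ with $F(a)\in\cI,$ and residue classes are independent of $\cI.$ This identifies $\cR$ with $L^2(\Zh;\cI),$ the $L^2$ space of a product of two probability spaces, and
$$(T_tF)(\xi)=F(\xi+t),\qquad(V_yF)(\xi)=V_y(F(y\xi)).$$
We use the first formula to define $T_t$ on $\cR$ for all $t\in\Zh.$ For a unit $u$ of $\Zh$ we put $(S_uF)(\xi)=F(u\xi).$ All of these operators respect products. The families $T_t$ and $S_u$ are unitary and strongly continuous, and $S_u$ commutes with $V_y.$ Call a function \textit{stable} if it is a bounded real element of $\cR$ which is fixed by every $V_y.$

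The next lemma amounts to the known ergodicity of the positive rationals acting on the finite adeles; see \cite{nes}.

\begin{lemma}\label{lem.ergodic}
If $\Theta$ is stable, then $m(V_zT_t\Theta)=m(\Theta)$ for all $z\in\N$ and $t\in\Zh.$
\end{lemma}
\begin{proof}
Let $\theta(\xi)=m(\Theta(\xi)).$ Then $\theta(y\xi)=\theta(\xi)$ almost everywhere, for every $y\in\N.$ Write $\theta_z(a)$ for the average of $\theta$ over $a+z\Zh.$ We have to show that $\theta_z(a)=m(\Theta)$ for all $a$ and $z,$ and we know that $\theta_{yz}(ya)=\theta_z(a).$

Let $b$ be coprime to $z.$ On $ab+z\Zh$ the functions $1_{p\Zh}-1/p,$ for primes $p\nmid z,$ are orthogonal. By Bessel's inequality,
$$\sum_{p\equiv b\ (\mathrm{mod}\ z)}\frac1p|\theta_{pz}(pa)-\theta_z(ab)|^2<\infty.$$
The sum of $1/p$ over these primes diverges, so $\theta_z(a)=\theta_z(ab).$ Thus $\theta_z$ is constant on the classes coprime to $z.$ On the other classes it equals $m(\Theta),$ by cancelling a common factor and induction on $z.$ Its average is $m(\Theta),$ so it equals $m(\Theta)$ everywhere.
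\end{proof}

Recall the point $v\in\Zh$ from Step 1. For stable $\Psi$ write $\Psi^z=V_zT_{-v}\Psi.$

\begin{lemma}\label{lem.positive}
If $\Psi$ is stable, then $M_z\ip{\Psi^z}{\Psi}\geq m(\Psi)^2.$
\end{lemma}
\begin{proof}
Let $\Phi=M_z\Psi^z.$ It is stable because $V_k\Psi^z=\Psi^{kz},$ and $m(\Phi)=m(\Psi)$ by Lemma \ref{lem.ergodic}. We claim that $T_v\Phi=\Phi.$

Given $z,$ let $s\in\Zh$ have $p$-adic component $-1$ if $p\mid z,$ and $0$ otherwise. Then $u=1+zs$ is a unit, and
$$(S_u\Psi)^z(\xi)=V_z\big(\Psi(uz\xi-uv)\big)=\Psi^z(u\xi-sv).$$
If $q\mid z,$ then the measure preserving map $\xi\mapsto u\xi-sv$ agrees with $\xi\mapsto\xi+v$ modulo $q.$ So for $\Theta\in\cR_q,$
$$|\ip{T_v\Psi^z-\Psi^z}{\Theta}|=|\ip{(S_u\Psi-\Psi)^z}{\Theta}|\leq\|S_u\Psi-\Psi\|\,\|\Theta\|.$$
In the last step we applied Lemma \ref{lem.ergodic} to the stable function $(S_u\Psi-\Psi)^2.$ Since $u\equiv1\pmod z,$ the right-hand side has $M$-mean zero, by \eqref{eq.M} and strong continuity. The claim follows.

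We now have $\Phi^z=\Phi.$ By Lemma \ref{lem.ergodic}, $\ip{\Psi^z}{\Phi}=m((\Psi\Phi)^z)=\ip{\Psi}{\Phi}$ for every $z.$ Taking the mean gives $\ip{\Psi}{\Phi}=\|\Phi\|^2\geq m(\Psi)^2.$
\end{proof}

\step{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm.integer}]
Let $C_1,\dots,C_r$ be the colour classes. Finite sets are $M$-null, so it suffices to show that $M_y\ip{T_{f(y)}1_{C_i}}{V_y1_{C_i}}>0$ for some $i.$ Suppose that all of these vanish.

Let $E_q$ and $E_\cR$ be the projections onto $\cR_q$ and $\cR.$ The mean ergodic theorem and \eqref{eq.comm} give $E_qV_y=V_yE_{qy},$ so $E_\cR$ commutes with $V_y.$ Put
$$F_i=E_\cR1_{C_i},\qquad H_i=M_yV_yF_i,\qquad D_i=\{H_i>0\}.$$
The $F_i$ are non-negative and sum to one. The functions $H_i$ and $1_{D_i}$ are stable. By \eqref{eq.M} we have $M_y\|T_{f(y)}F_i-T_vF_i\|=0.$ Together with \eqref{eq.aperiodic}, this gives
$$0=M_y\ip{T_{f(y)}1_{C_i}}{V_y1_{C_i}}=\ip{T_vF_i}{H_i}.$$
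Hence $F_i\cdot T_{-v}1_{D_i}=0,$ and so $V_zF_i\cdot(1_{D_i})^z=0$ for every $z.$

Let $D$ be an atom of positive measure of the algebra generated by the popular sets $D_i.$ Then $\Psi=1_D$ is stable. If $D\subset D_i,$ then $V_zF_i\cdot\Psi^z=0$ for every $z.$ Otherwise $D$ is disjoint from $D_i,$ and $M_z\ip{V_zF_i}{\Psi}=\ip{H_i}{\Psi}=0.$ In both cases
$$M_z\,m(V_zF_i\cdot\Psi^z\cdot\Psi)=0.$$
Summing over $i$ gives $M_z\ip{\Psi^z}{\Psi}=0,$ which contradicts Lemma \ref{lem.positive}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.integer}]
The second condition of Definition \ref{def.tame} holds for all large $y$ if $f$ is a non-constant polynomial, or if $f$ is non-decreasing and unbounded. For polynomials, $2^y$ and $y!,$ the first condition holds when $y$ is a large multiple of $N!\,\varphi(N!).$

Let $c>0$ not be an integer, and put $\mathbf a=(n^c/N!)_{n\leq N}.$ The sequence $\beta y^c$ is equidistributed modulo one for every real $\beta\neq0.$ So $y^c\mathbf a$ is equidistributed in the closure of $\R\mathbf a$ in $(\R/\Z)^N.$ This closure meets the open box $(0,1/N!)^N.$ Hence there are arbitrarily large $y$ with $N!\mid\lfloor(ny)^c\rfloor$ for all $n\leq N,$ and $\lfloor y^c\rfloor$ is tame.

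For the last pattern write $R(y)=R(0)+yR_1(y)$ and $f=Q-R_1-R(0).$ With $x'=x+R_1(y),$ the pair is the translate by $R(0)$ of $\{x'+f(y),x'y\}.$ So, after translating the colouring, we need this pair with $y$ large and $x'$ large in terms of $y.$ If $f$ is non-constant we apply Theorem \ref{thm.integer}.

If $f$ is a constant $k,$ choose $s_1<\dots<s_n$ so that each $s_{j+1}-s_j$ is a large multiple of all differences among $s_1,\dots,s_j.$ Let $X$ be a large multiple of all the differences, and consider the positive integers
$$a_{ij}=\frac{X+k(s_j-s_n)}{s_j-s_i},\qquad i<j.$$
If $n$ is large in terms of the number of colours, Ramsey's theorem gives $h<i<j$ such that $a_{hi}$ and $a_{ij}$ have the same colour. Take $x'=a_{ij}-k$ and $y=(s_j-s_i)/(s_i-s_h).$ Then $x'+k=a_{ij}$ and $x'y=a_{hi}.$
\end{proof}

\begin{thebibliography}{Alw23}

\bibitem[Alw23]{alw}
Ryan Alweiss.
\newblock Monochromatic sums and products over $\mathbb Q$.
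\newblock {\em arXiv preprint arXiv:2307.08901}, 2023.

\bibitem[BM17]{bm}
Vitaly Bergelson and Joel Moreira.
\newblock Ergodic theorem involving additive and multiplicative groups of a field and $\{x+y,xy\}$ patterns.
\newblock {\em Ergodic Theory Dynam. Systems}, 37:673--692, 2017.

\bibitem[BS22]{bs}
Matt Bowen and Marcin Sabok.
\newblock Monochromatic products and sums in the rationals.
\newblock {\em arXiv preprint arXiv:2210.12290}, 2022.

\bibitem[Cil12]{cil}
Javier Cilleruelo.
\newblock Combinatorial problems in finite fields and {S}idon sets.
\newblock {\em Combinatorica}, 32:497--511, 2012.

\bibitem[Ele97]{ele}
Gy{\"o}rgy Elekes.
\newblock On linear combinatorics {I}. {C}oncurrency---an algebraic approach.
\newblock {\em Combinatorica}, 17:447--458, 1997.

\bibitem[FK91]{fk}
H.~Furstenberg and Y.~Katznelson.
\newblock A density version of the {H}ales--{J}ewett theorem.
\newblock {\em J. Anal. Math.}, 57:64--119, 1991.

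\bibitem[G\'er98]{ger}
Patrick G\'erard.
\newblock Description du d\'efaut de compacit\'e de l'injection de {S}obolev.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 3:213--233, 1998.

\bibitem[GS16]{gs}
Ben Green and Tom Sanders.
\newblock Monochromatic sums and products.
\newblock {\em Discrete Anal.}, Paper No. 5, 2016.

\bibitem[GS25]{gsaw}
Ben Green and Mehtaab Sawhney.
\newblock Bounds for monochromatic solutions to $\{x+y,xy\}$.
\newblock {\em arXiv preprint arXiv:2511.09365}, 2025.

\bibitem[HS12]{hs}
Neil Hindman and Dona Strauss.
\newblock {\em Algebra in the {S}tone--\v{C}ech compactification}.
\newblock De Gruyter, second edition, 2012.

\bibitem[K\'at86]{kat}
I.~K\'atai.
\newblock A remark on a theorem of {H}. {D}aboussi.
\newblock {\em Acta Math. Hungar.}, 47:223--225, 1986.

\bibitem[Kou24]{kou}
Ioannis Kousek.
\newblock Revisiting sums and products in countable and finite fields.
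\newblock {\em arXiv preprint arXiv:2407.03304}, 2024.

\bibitem[Mor17]{mor}
Joel Moreira.
\newblock Monochromatic sums and products in $\mathbb N$.
\newblock {\em Ann. of Math. (2)}, 185:1069--1090, 2017.

\bibitem[Nes02]{nes}
Sergey Neshveyev.
\newblock Ergodicity of the action of the positive rationals on the group of finite adeles and the {B}ost--{C}onnes phase transition theorem.
\newblock {\em Proc. Amer. Math. Soc.}, 130:2999--3003, 2002.

\bibitem[Ope26]{oai}
OpenAI.
\newblock Monochromatic finite sums and products in the positive integers.
\newblock Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Ric25]{ric}
Florian~K. Richter.
\newblock Sums and products in sets of positive density.
\newblock {\em arXiv preprint arXiv:2507.00515}, 2025.

\bibitem[RT26]{rt}
Florian~K. Richter and Konstantinos Tsinas.
\newblock Density regularity of $\{x,x+y,xy\}$ in the integers.
\newblock {\em arXiv preprint arXiv:2609.30410}, 2026.

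\bibitem[Shk10]{shk}
I.~D. Shkredov.
\newblock On monochromatic solutions of some nonlinear equations in $\mathbb Z/p\mathbb Z$.
\newblock {\em Math. Notes}, 88:603--611, 2010.

\bibitem[Tao16]{tao}
Terence Tao.
\newblock The logarithmically averaged {C}howla and {E}lliott conjectures for two-point correlations.
\newblock {\em Forum Math. Pi}, 4:e8, 2016.

\bibitem[TT19]{tt}
Terence Tao and Joni Ter\"av\"ainen.
\newblock The structure of logarithmically averaged correlations of multiplicative functions, with applications to the {C}howla and {E}lliott conjectures.
\newblock {\em Duke Math. J.}, 168:1977--2027, 2019.

\bibitem[Vin11]{vinh}
Le~Anh Vinh.
\newblock The {S}zemer\'edi--{T}rotter type theorem and the sum-product estimate in finite fields.
\newblock {\em European J. Combin.}, 32:1177--1181, 2011.

\end{thebibliography}

\end{document}
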